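# Private Everlasting Prediction with Nearly Linear Sample Complexity via Smooth Sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a mechanism that learns from a single labeled sample and then classifies an unending stream of queries, with differential privacy for both the training examples and the queries. For any concept class of VC dimension $d$, it needs $\tilde O(d/(\alpha\varepsilon^2))$ labeled examples to keep its error below $\alpha$ forever. The best previous bound for general classes was quadratic in $d$, and Naor, Nissim, Stemmer, and Yan asked whether it could be made linear. We answer their question up to logarithmic factors. Our mechanism also runs in polynomial time given an oracle for weighted empirical risk minimization. It predicts by sampling from a dense measure on past queries, and uses multiplicative weights to keep any one of them from gaining too much influence.

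## 1 Introduction

Suppose a clinic trains a diagnostic rule on the records of its patients and offers it as a service. New patients submit their measurements and receive a prediction. The clinic would like to run the service indefinitely, without collecting any more verified diagnoses. Each prediction reveals a little about the original records, so sooner or later the clinic must retire them and learn from the submitted measurements instead. But those measurements belong to patients too, and deserve the same protection.

Naor, Nissim, Stemmer, and Yan [NNSY23] formalized this task as *private everlasting prediction*. They showed that it is possible for every concept class of finite VC dimension $d$. This includes classes, such as thresholds on the real line, for which no private algorithm can publish an accurate hypothesis. For error $\alpha$ and privacy parameter $\varepsilon$, their predictor uses $\tilde O(d^2/(\alpha\varepsilon^2))$ labeled examples.

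They left two questions open. First, learning without privacy takes a number of examples linear in $d$. Is the quadratic dependence necessary? Second, their predictor samples from the set of all labelings that the class induces on the data, which takes time exponential in $d$. Can it be made efficient? Stemmer [Ste24] gave constructions with linear dependence on the dimension for axis-aligned rectangles and decision stumps. To our knowledge, the quadratic bound has remained the best one for general classes.

We settle the first question up to logarithmic factors. Every class of VC dimension $d$ has an $(\varepsilon,\delta)$-private everlasting predictor, with error $\alpha$ and failure probability $\beta$, that uses
$$
n=O\!\left(\frac{d}{\alpha\varepsilon^2}\,\log^{13}\frac{d}{\alpha\beta\varepsilon\delta}\right)
$$
labeled examples. The first hypothesis of an everlasting predictor is a PAC hypothesis, so $\Omega(d/\alpha)$ examples are necessary even without privacy, for $d\ge2$ and small $\alpha,\beta$ [EHKV89]. Our dependence on $d$ and $\alpha$ is therefore nearly optimal for every such class. We have not tried to optimize the logarithms.

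We also answer the second question relative to an oracle. Given an oracle for weighted empirical risk minimization (ERM), our predictor handles the $t$-th query in time polynomial in $n$, $t$, and $\log(1/\beta\delta)$.

As in [NNSY23], privacy holds for arbitrary, adaptively chosen inputs, while accuracy is promised when the queries come from the same distribution as the training points.

### 1.1 Our Techniques

The predictor works in phases. Each phase is trained on queries from the previous phase, labeled with the answers they received. To sustain itself, a phase must answer more queries than it has training records.

Treat $\alpha$ and $\varepsilon$ as constants for now. If we average a learner over random subsamples of size $m\approx d$ from $n$ records, then one record moves each prediction by at most about $m/n$. Composition allows about $(n/m)^2$ predictions, and this exceeds $n$ only when $n\gtrsim d^2$.

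To do better, the predictor must adapt to the queries it has seen, without revealing them. We take our approach from the work of Hsu, Roth, and Ullman [HRU13] on privacy for data analysts. They cast query release as a zero-sum game, and let one player use multiplicative weights over *dense* measures, which give no query much weight. Samples from such a measure hide each query, and the sparse vector technique handles the few exceptions. We use this design with past queries in the role of training records. There are three difficulties.

First, we need a learner on which every record has little influence. We fit a mixture of concepts, with a quadratic penalty on a set of unlabeled points that includes the query. By strong convexity, adding a record changes the fitted values by $O(1)$ in *total* squared norm. By symmetry, the squared change at a random query is about $1/m$. After subsampling, a record has squared influence about $m/n^2$ per query, rather than $m^2/n^2$. This allows $n^2/m$ random queries, which is enough once $n\gg d$.

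Second, an adversary need not ask random queries. It can aim all of them at one record. We cannot just stop when a record becomes too influential, since stopping would reveal the record. Instead we set up a game in which a *weight player* chooses a dense measure on the records, and an *auditor* names the record with the largest accumulated influence. If some dense measure keeps all influences small, multiplicative weights maintains one with only polylogarithmically many updates. We show that *any* two such measures give nearly the same predictions, even on neighboring inputs. Thus the updates themselves need no noise. We stop only when no good measure exists, and this can be tested privately.

Third, the labels in later phases contain mistakes, and the error must not grow by a constant factor in each phase. Previous work relabels the data using the exponential mechanism. We use slightly more labeled than unlabeled points in the fit, which pushes the mixture toward the values $\pm1$. The error then grows by a factor of only $1+O(1/j^2)$ in phase $j$, plus a summable term, and no relabeling is needed.

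### 1.2 Related Work

Differential privacy is due to Dwork, McSherry, Nissim, and Smith [DMNS06], and private learning to Kasiviswanathan et al. [KLNRS11]. Publishing a private hypothesis is possible exactly for classes of finite Littlestone dimension [ALMM19, BLM20]. Moran and Yan [MY26] recently gave a learner with sample complexity nearly linear in that dimension, which can be infinite even when $d=1$.

Dwork and Feldman [DF18] introduced private prediction, and Dagan and Feldman [DF20] improved their bounds by averaging over subsamples. Bassily, Thakkar, and Thakurta [BTT18] and Yan [Yan26] answer long but finite sequences of queries, with privacy for the training set. The closest work to ours is [NNSY23], whose model and phase structure we adopt. Its notion of query privacy is an adaptive form of the one-query-to-many-analyst privacy of [HRU13], which in turn builds on Dwork, Naor, and Vadhan [DNV12].

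Several of our ingredients have earlier sources. Block et al. [BBDSW24] regularize on *public* unlabeled data to obtain oracle-efficient private learners. Soloff, Barber, and Willett [SBW24] show that subsampling makes any learner stable for the average record, whereas we need stability for every record. Our conversion from leave-one-out bounds to high-probability bounds is the martingale argument of Aden-Ali et al. [ACSZ23].

Testing stability privately goes back to Dwork and Lei [DL09], and searching for a stable subset of the data appears in [KL23, GKKMMZ23]. Per-record privacy budgets appear in [FZ21, KMS21]. Those methods do not apply directly here, because the influence of one record depends on the other private records.

## 2 Preliminaries

### 2.1 Everlasting Prediction

Let $\mathcal C$ be a class of functions $\mathcal X\to\{-1,1\}$ of VC dimension $d\ge1$, and let $\mathcal K$ be its convex hull. We make the usual measurability assumptions, and take $\alpha,\beta,\delta\in(0,1/2]$ and $\varepsilon\in(0,1]$. For a distribution $\mathcal D$ on $\mathcal X$, write $\|g\|^2=\mathbb E_{x\sim\mathcal D}\,g(x)^2$.

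A *predictor* first receives $n$ labeled examples. In each round $t=1,2,\dots$ it privately selects a hypothesis $h_t$, receives a query $x_t$, and outputs $h_t(x_t)$.

**Definition 2.1** ([NNSY23]). A predictor is *$(\alpha,\beta)$-accurate* if the following holds for every $c\in\mathcal C$ and every $\mathcal D$. When the training points and queries are independent draws from $\mathcal D$, and the training labels are given by $c$, then with probability at least $1-\beta$, every $h_t$ satisfies $\Pr_{x\sim\mathcal D}[h_t(x)\ne c(x)]\le\alpha$.

Two distributions are *$(\varepsilon,\delta)$-indistinguishable* if the probability of any event under either one is at most $e^\varepsilon$ times its probability under the other, plus $\delta$.

**Definition 2.2** ([NNSY23]). An adversary supplies the training set and chooses queries adaptively. It may issue one challenge, which is resolved by a secret bit.

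- In a *data challenge*, it supplies two candidates for one training example.
- In a *query challenge*, it supplies two candidates for the query in a round of its choice, and does not see that round's answer.

A predictor is *$(\varepsilon,\delta)$-private* if, for every adversary and every finite number of rounds, the adversary's views under the two values of the bit are $(\varepsilon,\delta)$-indistinguishable.

### 2.2 Differential Privacy Tools

We use post-processing and basic adaptive composition [DR14]. To prove indistinguishability, it suffices to show, in both directions, that the log-likelihood ratio is at most $\varepsilon$ except with probability $\delta$.

The next lemma is the standard guarantee of the sparse vector algorithm, with sensitivity $4$ and privacy parameter $1/2$.

**Lemma 2.3** (See [DR14, Theorem 3.23]). Given a sequence of reals, add $\mathrm{Lap}(16)$ noise to a fixed threshold, add independent $\mathrm{Lap}(32)$ noise to each term, and stop at the first term that reaches the threshold. If two fixed finite sequences differ by at most $4$ in each term, then the probabilities of any outcome, including not stopping, differ by a factor of at most $e^{1/2}$.

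We also need a form of amplification by sampling [KLNRS11].

**Lemma 2.4.** Let $\gamma=\varepsilon/10$. If $P_0$ and $P_1$ are each $(2,\delta)$-indistinguishable from $P_\perp$, then the two mixtures $Q_b=(1-\gamma)P_\perp+\gamma P_b$ are $(\varepsilon,\delta)$-indistinguishable.

*Proof.* We have $Q_b(E)\le(1-\gamma+\gamma e^2)P_\perp(E)+\delta$ and $P_\perp(E)\le Q_{1-b}(E)/(1-\gamma)$. Finally, $1+\gamma e^2/(1-\gamma)\le e^\varepsilon$. ∎

### 2.3 Multiplicative Weights

We bound the number of updates by the usual potential argument, as in [HR10].

**Lemma 2.5.** Let $\pi$ start as the uniform distribution on $[N]$. An update with $\nu\in[0,1]^N$ multiplies each $\pi_i$ by $e^{\nu_i/k}$ and renormalizes. If one distribution $\pi^*$ satisfies $\langle\nu,\pi^*-\pi\rangle\ge1/k$ at every update, then there are at most $2k^2\ln N$ updates.

*Proof.* The potential $\mathrm{KL}(\pi^*\|\pi)$ is nonnegative and starts at most at $\ln N$. By Hoeffding's lemma, an update decreases it by at least $\langle\nu,\pi^*-\pi\rangle/k-1/(8k^2)\ge1/(2k^2)$. ∎

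### 2.4 Concentration

**Lemma 2.6.** Let $Y_t\in[0,B]$ be an adapted sequence with conditional means $M_t$, and let $\lambda\in(0,1]$. Each of the bounds
$$
\sum Y_t\le(1+\lambda)\sum M_t+\frac{B\ell}{\lambda},\qquad
\sum M_t\le(1+\lambda)\sum Y_t+\frac{2B\ell}{\lambda}
$$
holds for all prefixes at once with probability at least $1-e^{-\ell}$.

*Proof.* Scale so that $B=1$. Apply the maximal inequality to the supermartingales $\exp\sum(\pm\lambda Y_t-(e^{\pm\lambda}-1)M_t)$. Then use $e^\lambda-1\le\lambda(1+\lambda)$ and $1-e^{-\lambda}\ge\lambda/(1+\lambda)$. ∎

**Lemma 2.7.** Let $\mathcal A$ be a family of sets of VC dimension at most $d$, and let $w$ be a fixed function with values in $[-2,2]$. Let $P_s$ be the empirical measure of $s$ independent draws from $P$. If $\ell\ge\ln(3s)$ and $\lambda\in(0,1]$, then with probability at least $1-e^{-\ell}$, every $A\in\mathcal A$ satisfies
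$$
|P_s(w\mathbf 1_A)-P(w\mathbf 1_A)|\le\lambda P(A)+O\!\left(\frac{d\ell}{\lambda s}\right).
$$

For $w\equiv1$ this follows from the relative deviation bound of Vapnik and Chervonenkis (see [BBL05, Theorem 5.1]). For general $w$, apply that case with $\lambda/2$ to the sets $A\cap\{w>r\}$ and $A\cap\{w<-r\}$, which form a family of VC dimension $O(d)$, and integrate over $r\in[0,2]$.

## 3 A Learner with Small Influences

### 3.1 Parameters

Let $C_1,C_2,C_3$ be absolute constants, each sufficiently large in terms of the preceding ones. Constants hidden by $O(\cdot)$ do not depend on them. We assume that
$$
n\ge C_3\,\frac{d}{\alpha\varepsilon^2}\ln^{13}\frac{n}{\beta\delta}, \tag{1}
$$
which holds for some $n$ of the size stated in the introduction. Let $\gamma=\varepsilon/10$. The parameters of phase $j\ge1$ are
$$
N=2^{j-1}n,\qquad \kappa=\frac1{10j^2},\qquad \ell=\left\lceil10\ln\frac N{\beta\delta}\right\rceil,\qquad \sigma^2=\frac1{8\ell},
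$$
$$
k=100\ell^2,\qquad \Lambda=\frac{C_1\ell}{\kappa},\qquad q=\frac{\gamma\kappa}{C_2\ell^{12}},\qquad m=\gamma qN.
$$
We write the subscript $j$ only when comparing phases. Since $\ell_j\le j\ell_1$, condition (1) gives
$$
\sum_{j\ge1}\frac{d\ell_j}{\kappa_j^2m_j}
=O\!\left(\frac{C_2d\ell_1^{13}}{\varepsilon^2n}\sum_{j\ge1}\frac{j^{19}}{2^j}\right)
=O\!\left(\frac{C_2\,\alpha}{C_3}\right). \tag{2}
$$
In particular, $\kappa^2m/\ell$ exceeds any desired constant, and $N\ge C_2\ell^{12}$.

An event in a phase holds *with high probability* if it fails with probability $O(N^3e^{-\ell})=O(\beta\delta/N^7)$. These failure probabilities sum to less than $\beta\delta$ over all phases.

### 3.2 The Learner

A *record* is a pair $(x,y)\in\mathcal X\times[-2,2]$. Given a multiset $L$ of records and a multiset $W$ of points, let $\hat g_{L,W}$ minimize
$$
\Phi(g)=\frac12\sum_{v\in W}g(v)^2-\sum_{(x,y)\in L}y\,g(x)
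$$
over $g\in\mathcal K$. The minimum is attained, since $\mathcal K$ restricted to finitely many points is a polytope. The values of the minimizer on $W$ are unique. To predict at $x$, we add it to the unlabeled points:
$$
\psi(L,V;x)=\hat g_{L,V+x}(x).
$$

A *random split* of a multiset of records is generated as follows. Draw $\theta$ uniformly from $[1-2\kappa,1-\kappa]$. Then, independently for each record, put it in $L$ with probability $1/2$, put its point in $V$ with probability $\theta/2$, and otherwise discard it.

We first study the fit on $W$ itself.

**Lemma 3.1.** Let $g=\hat g_{L,W}$, and let $g'$ be the minimizer after adding one record to $L$ or one point to $W$. Then $\sum_{v\in W}(g(v)-g'(v))^2\le4$.

*Proof.* Let $\Phi'$ be the new objective. By strong convexity, both $\Phi(g')-\Phi(g)$ and $\Phi'(g)-\Phi'(g')$ are at least half the sum in question. The two differences add up to $(\Phi'-\Phi)(g)-(\Phi'-\Phi)(g')$. This is at most $4$, because $|\Phi'-\Phi|\le2$. ∎

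Call a pair of sizes $(a,s)$ *typical* if $a\le N$, $s\ge m/11$, and $1+\kappa/2\le a/s\le1+4\kappa$.

**Lemma 3.2.** Fix $c\in\mathcal C$ and a distribution on records with marginal $\mathcal D$ and regression function $b(x)=\mathbb E[y\mid x]$. Let $(a,s)$ be typical. Draw $a$ records $L$ and $s$ points $W$, all independently. Except with probability $O(e^{-\ell})$,
$$
\frac1s\sum_{v\in W}(\hat g_{L,W}(v)-c(v))^2\le e^{9\kappa}\|b-c\|^2+O\!\left(\frac{d\ell}{\kappa m}\right).
$$

*Proof.* Write $r=a/s$ and $\Delta=\hat g_{L,W}-c$, and let $P_L,P_W$ denote empirical means. First-order optimality in the direction of $c$ gives $P_W((c+\Delta)\Delta)\le rP_L(y\Delta)$. Since $c$ takes values $\pm1$, we have $c\Delta=-|\Delta|$. Rearranging,
$$
P_W\Delta^2\le\Big[r\big(P_L(y\Delta)-P_W(b\Delta)\big)-(r-1)P_W|\Delta|\Big]+rP_W((b-c)\Delta). \tag{3}
$$

The bracket is an affine function of $\hat g_{L,W}\in\mathcal K$, so it suffices to bound it when $\Delta=h-c$ with $h\in\mathcal C$. In that case $\Delta=-2c\mathbf 1_A$ for $A=\{h\ne c\}$.

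Apply Lemma 2.7 with $\lambda=\kappa/100$ to the functions $yc$, $bc$, and $1$. Because $y\Delta$ and $b\Delta$ have the same expectation, the bracket is at most
$$
4r\lambda\,\mathcal D(A)-\kappa(1-\lambda)\mathcal D(A)+O\!\left(\frac{d\ell}{\kappa m}\right)\le O\!\left(\frac{d\ell}{\kappa m}\right).
$$

The last term of (3) is at most $\frac12r^2P_W(b-c)^2+\frac12P_W\Delta^2$. Hence
$$
P_W\Delta^2\le r^2P_W(b-c)^2+O(d\ell/(\kappa m)).
$$
By Lemma 2.6, $P_W(b-c)^2\le(1+\kappa)\|b-c\|^2+O(\ell/(\kappa m))$. Finally, $r^2(1+\kappa)\le e^{9\kappa}$. ∎

The next lemma transfers bounds of this kind to a fresh query. Its proof, in Appendix A, is the reason for making $\theta$ random.

**Lemma 3.3.** Fix a distribution on records with marginal $\mathcal D$, a function $\phi(L,V;x)\in[0,4]$ of two multisets and a point, and $\lambda\in(0,1]$. Suppose that for every typical $(a,s)$, independent samples $L$ and $W$ of these sizes satisfy
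$$
\frac1s\sum_{v\in W}\phi(L,W-v;v)\le B
$$
except with probability $O(e^{-\ell})$.

Draw $n'\in[\gamma N/2,2\gamma N]$ independent records. Form $(L,V)$ by keeping each independently with probability $q'\in[q/2,q]$ and taking a random split. Then, except with probability $O(N^2e^{-\ell})$ over the $n'$ records,
$$
\mathbb E_{L,V}\,\mathbb E_{x\sim\mathcal D}\,\phi(L,V;x)\le(1+\lambda)^2B+O\!\left(\frac{\ell}{\lambda\kappa m}\right).
$$

## 4 A Private Everlasting Predictor

Each phase holds a *table* $S$ of $N$ slots, each of which is blank or contains a record. For $U\subseteq[N]$, define
$$
f_U(x)=\mathbb E\,\psi(L,V;x)\in[-1,1],
$$
where $(L,V)$ is a random split of the records in the slots of $U$.

Let $\mu_0$ be the distribution that puts each slot in $U$ independently with probability $q$. A vector $u\ge0$ gives slot $i$ the weight $e^{-u_i}$. Writing $u(U)=\sum_{i\in U}u_i$, define
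$$
\mu_u(U)=\frac{\mu_0(U)e^{-u(U)}}{Z(u)},\qquad g_u(x)=\mathbb E_{U\sim\mu_u}f_U(x),
$$
where $Z(u)$ is the normalizer. Under $\mu_u$, slots are included independently with probabilities
$$
p_i(u)=\frac{qe^{-u_i}}{1-q+qe^{-u_i}}\le q.
$$
The weight player always has $\|u\|_1=k$. Its measure is therefore dense: each weight is at most $1$, and the weights sum to at least $N-k$.

For a multiset $X$ of queries, the *influence* of slot $i$ is
$$
J_i(u;X)=\sum_{x\in X}\mathbb E_{U\sim\mu_0}\Big[\mathbf 1_{i\in U}\,e^{-u(U)}\big(f_U(x)-f_{U-i}(x)\big)^2\Big].
$$
Each query contributes at most $4q$. The auditor's best payoff $F$, and the statistic $\Gamma$ that we test, are
$$
F(u)=\max_i\ln\Big(1+\frac{J_i(u;X)}\Lambda\Big),\qquad
\Gamma=\min_{v\ge0}\Big\{\frac{\|v\|_1}\ell+100\ell\,\max\{F(v)-1,0\}\Big\}.
$$
Each term in the definition of $F$ is a log-sum-exp of affine functions, with partial derivatives in $[-1,0]$. Thus $F$ is convex and nonincreasing in $u$. It can only increase when $X$ grows.

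The algorithm uses the following estimates:

- $\tilde g\in[-1,1]$, within $1/N$ of $g_u(x)$;
- $\tilde\Gamma$, within $1$ of $\Gamma$;
- $\tilde F$, within $1/2$ of $F(u)$;
- $\nu\in[0,1]^N$, such that $F(v)\ge F(u)-\langle\nu,v-u\rangle-1/2$ for all $v\ge0$ with $\|v\|_1=k$.

Each estimate uses a fresh random tape. Whatever the history, all estimates in a round meet their tolerances except with probability $e^{-\ell}$. A reader interested only in sample complexity may take the estimates to be exact, with $-\nu$ a subgradient.

> **Algorithm 1: Everlasting Prediction with Data and Query Privacy**
>
> **Input:** $n$ labeled examples, followed by a stream of queries.
>
> **Initialize:** Give each example a slot in $S$. Retain each independently with probability $\gamma$, and blank the other slots.
>
> **For** phase $j=1,2,\dots$:
>
> 1. Let $u=(k/N,\dots,k/N)$, $X=\emptyset$, and $\tau=50\ell+\mathrm{Lap}(16)$.
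> 2. **For** $t=1,\dots,2N$:
>    - **Answer:** On query $x_t$, let $a_t=\tilde g+\xi_t$, where $\tilde g$ estimates $g_u(x_t)$ and $\xi_t\sim\mathcal N(0,\sigma^2)$. Output $\mathrm{sign}(a_t)$.
>    - **Retain:** With probability $\gamma$, add $x_t$ to $X$ and write it in slot $t$ of the next table, with label $a_t$ clipped to $[-2,2]$. Otherwise leave that slot blank.
>    - **Test:** If $\tilde\Gamma+\mathrm{Lap}(32)\ge\tau$, stop, and answer $+1$ to all future queries.
>    - **Reweight:** While this phase has made fewer than $k^2\ell$ updates and $\tilde F>4$, compute $\nu$, multiply each $u_i$ by $e^{\nu_i/k}$, and rescale so that $\|u\|_1=k$.
> 3. Replace $S$ by the next table.

The noise and the tape of the Answer step are drawn before the query arrives. Together with $S$ and $u$, they define the hypothesis for that round.

### 4.1 Accuracy Analysis

**Theorem 4.1.** Under condition (1), Algorithm 1 is $(\alpha,\beta)$-accurate.

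*Proof.* Consider an *ideal* execution, which skips Test and Reweight. We show that it is accurate, and that with high probability the skipped steps would have done nothing.

In the ideal execution, given the earlier tables, the slots of table $j$ are independent and identically distributed. Each is nonblank with probability $\gamma$. A nonblank slot holds a record with marginal $\mathcal D$ and some regression function $b_j$, where $b_1=c$. With high probability the number of records lies in $[\gamma N/2,2\gamma N]$, even if any one slot is left out. When we apply Lemma 3.3, we condition on which slots are blank. Let $g_j$ be the function $g_u$ used in phase $j$.

**Claim 4.2.** With high probability, $\|g_j-c\|^2\le e^{11\kappa}\|b_j-c\|^2+O(d\ell/(\kappa^2m))$.

*Proof of Claim 4.2.* All slots have the same inclusion probability $q'$, and $q\ge q'\ge qe^{-k/N}\ge q/2$. Take $\phi(L,V;x)=(\psi(L,V;x)-c(x))^2$. By Jensen's inequality, $\|g_j-c\|^2\le\mathbb E_{L,V}\mathbb E_x\phi$.

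Since $\psi(L,W-v;v)=\hat g_{L,W}(v)$, Lemma 3.2 supplies the hypothesis of Lemma 3.3. Apply the latter with $\lambda=\kappa$. ∎

**Claim 4.3.** With high probability, $J_i(0;X)\le\Lambda$ for every slot $i$ throughout phase $j$.

*Proof of Claim 4.3.* A blank slot has no influence. Otherwise, condition on the record $z=(x_z,y_z)$ in slot $i$, and let
$$
\phi(L,V;x)=\tfrac12\big(\psi(L+z,V;x)-\psi(L,V;x)\big)^2+\tfrac12\big(\psi(L,V+x_z;x)-\psi(L,V;x)\big)^2.
$$
Couple the splits of $U$ and $U-i$ so that they agree outside slot $i$. The record $z$ takes each of its two roles with probability at most $1/2$. By Jensen's inequality,
$$
J_i(0;\{x\})\le q\,\mathbb E_{L,V}\,\phi(L,V;x),
$$
where $(L,V)$ is formed from the other slots at rate $q$.

By Lemma 3.1, the hypothesis of Lemma 3.3 holds with $B=44/m$. Taking $\lambda=1$, we get $\mathbb E_xJ_i(0;\{x\})=O(q\ell/(\kappa m))$, except with probability $O(N^2e^{-\ell})$ over the table.

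Given such a table, the final value of $J_i(0;X)$ is a sum of $2N$ independent terms in $[0,4q]$. Its mean is $O(\gamma Nq\ell/(\kappa m))=O(\ell/\kappa)$. By Lemma 2.6, it is $O(\ell/\kappa)$ except with probability $e^{-\ell}$. This is at most $\Lambda$ for large $C_1$. A union bound over the slots proves the claim. ∎

When Claim 4.3 holds, $F(u)\le F(0)\le\ln2$ and $\Gamma=0$. Hence Reweight makes no update. With high probability the threshold noise is at most $16\ell$ in absolute value, and every test noise is at most $32\ell$. Hence Test does not stop, and the real and ideal executions coincide.

Estimation and clipping bias the stored labels by $O(1/N)$ at every point. Therefore $\|b_{j+1}-c\|^2\le\|g_j-c\|^2+O(1/N)$. We now iterate Claim 4.2, using (2) and $\sum_j\kappa_j<1/6$. For large $C_3$, this gives $\|g_j-c\|^2\le\alpha/18$ in every phase.

Finally, with high probability every round of the phase has two properties. Its noise satisfies $|\xi_t|\le1/2$. Also, by Markov's inequality, its tape gives a valid estimate for all but a $1/N$ fraction of points under $\mathcal D$. At a point with a valid estimate, a mistake requires $|g_j(x)-c(x)|\ge1/3$. The error of the hypothesis is thus at most $9\|g_j-c\|^2+1/N\le\alpha$.

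The failure probabilities sum to less than $\beta$. ∎

### 4.2 Data Privacy

**Theorem 4.4.** Algorithm 1 is $(\varepsilon,\delta)$-private against data challenges.

We prepare for the proof with three lemmas. They use nothing about the learner except that $f_U$ is bounded by $1$ and depends only on the slots in $U$. The first says that any two dense measures with small influences give similar predictions.

**Lemma 4.5.** Let tables $S,S'$ agree outside a slot $z$, and use primes for quantities defined from $S'$. Let $u,u'\ge0$ satisfy $\|u\|_1=\|u'\|_1=k$. If $J_i(u;X)\le B$ and $J'_i(u';X)\le B$ for all $i$, then
$$
\sum_{x\in X}\big(g_u(x)-g'_{u'}(x)\big)^2\le8(k+1)^2qB.
$$

*Proof.* Let $v=u+u'$, except that $v_z=\infty$. The distribution $\mu_v$ never includes slot $z$, so $g_v=g'_v$.

Move from $u$ to $v$ one coordinate at a time. Every intermediate vector $w$ satisfies $u\le w\le v$, and so
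$$
Z(w)=\prod_i\big(1-q(1-e^{-w_i})\big)\ge1-q(2k+1)\ge\tfrac12.
$$
The function $g_w(x)$ is affine in each inclusion probability. Raising coordinate $i$ from $w_i=u_i$ to $v_i$ therefore subtracts
$$
\Big(1-\frac{p_i(v)}{p_i(u)}\Big)\;\mathbb E_{U\sim\mu_w}\big[\mathbf 1_{i\in U}(f_U(x)-f_{U-i}(x))\big].
$$
The first factor lies between $0$ and $1-e^{-(v_i-u_i)}\le\min\{1,v_i-u_i\}$. By Cauchy–Schwarz, the squares of the second factor sum over $x\in X$ to at most
$$
\frac{q\,J_i(w;X)}{Z(w)}\le2qB.
$$

Since $\sum_i\min\{1,v_i-u_i\}\le k+1$, the Euclidean distance between $g_u$ and $g_v$ on $X$ is at most $(k+1)\sqrt{2qB}$. The same holds for $g'_{u'}$ and $g'_v$. The lemma follows from the triangle inequality. ∎

**Lemma 4.6.** Changing one slot of $S$, or adding one query to $X$, changes $\Gamma$ by at most $2$.

*Proof.* One query changes each $J_i$ by at most $4q$, and so changes $\Gamma$ by at most $400\ell q/\Lambda\le2$.

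Suppose instead that slot $z$ changes. Take a minimizer $v$ for the first table, and obtain $v'$ by adding $\ell$ to coordinate $z$. Sets $U$ that omit $z$ contribute equally to $J_i(v;X)$ and $J'_i(v';X)$. Sets that contain $z$ contribute at most $4|X|e^{-\ell}\le8Ne^{-\ell}$ to the latter. Thus
$$
\Gamma'\le\Gamma+1+800\ell Ne^{-\ell}\le\Gamma+2.
$$
The reverse inequality is symmetric. ∎

We analyze a phase against an adversary that sees more than Definition 2.2 allows. The *transcript* of a phase contains the queries, the real numbers $a_t$, the retention coins, the estimation tapes, and the outcomes of Test. Each is revealed after it is used. The transcript determines the next table, so all later phases can be simulated from it.

**Lemma 4.7.** Consider two executions of a phase against the same adaptive adversary, in either of the following cases.

1. The tables differ in one slot.
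2. The tables are equal, and the adversary may designate one *hidden* round. The query of that round is retained in exactly one specified execution. Its Answer and Retain steps are omitted from the transcript.

Then the transcripts are $(1,O(N^3e^{-\ell}))$-indistinguishable.

*Proof.* Fix the adversary's coins, and draw a transcript from either execution, which we call the first. The weights and estimates of an execution are determined by its table, the queries, the retention coins, and the tapes. We can therefore compute them for the second execution along the same transcript. We mark these values with primes.

Every tape is fresh when it is used, so with high probability both executions meet all their tolerances. With high probability the Laplace variables of the first execution also obey the bounds $16\ell$ and $32\ell$. The following two claims are made on this event.

**Claim 4.8.** At the start of every round of the transcript, $J_i(u;X)\le90\Lambda$ and $J'_i(u';X')\le90\Lambda$ for all $i$.

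*Proof of Claim 4.8.* All influences are zero in the first round. Suppose that Test does not stop in round $t$. Then $\Gamma\le98\ell+1$, and by Lemma 4.6 both $\Gamma$ and $\Gamma'$ are at most $100\ell$.

Consider either execution. There is a vector $u^*\ge0$ with $\|u^*\|_1\le k$ and $F(u^*)\le2$. By monotonicity, we may assume that $\|u^*\|_1=k$, and the bound $F(u^*)\le2$ also held in all earlier rounds.

At every update up to the end of round $t$, we have $F(u)\ge7/2$. The guarantee on $\nu$ then gives $\langle\nu,u^*-u\rangle\ge1$. Apply Lemma 2.5 to $u/k$ and $u^*/k$. There are at most $2k^2\ln N<k^2\ell$ updates, so the limit on updates is not reached.

The loop in round $t$ therefore ends with $F(u)\le9/2$, and $e^{9/2}-1<90$. ∎

For each visible round $t$, let $\Delta_t=\tilde g-\tilde g'$ be the difference between the two estimates at $x_t$.

**Claim 4.9.** With high probability, $\Sigma:=\sum_t\Delta_t^2/\sigma^2\le1/(100\ell)$.

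*Proof of Claim 4.9.* Let $D_t=(g_u(x_t)-g'_{u'}(x_t))^2$, using the weights in force in round $t$. Divide the rounds into at most $2k^2\ell+1$ intervals on which both weight vectors are constant.

Apply Claim 4.8 at the last round of an interval. The query of that round adds at most $4q$ to any influence. Hence the visible retained queries of the interval give every slot influence at most $91\Lambda$, in both executions. Applying Lemma 4.5 to each interval,
$$
\sum_{t\text{ visible and retained}}D_t=O(k^4\ell q\Lambda).
$$

Lemma 4.5, applied to a single query with $B=4q$, also shows that $D_t\le32(k+1)^2q^2$ always. Moreover, $D_t$ is determined before the retention coin of round $t$ is tossed. We may thus apply Lemma 2.6 to the variables $D_t\mathbf 1[t\text{ is retained}]$, whose conditional means are $\gamma D_t$. With high probability,
$$
\sum_{t\text{ visible}}D_t=O\!\left(\frac{k^4\ell q\Lambda+k^2q^2\ell}{\gamma}\right)=O\!\left(\frac{C_1}{C_2\ell^2}\right).
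$$

Finally, $\Delta_t^2\le2D_t+8/N^2$, there are at most $2N$ rounds, and $N\ge C_2\ell^{12}$. The claim follows for large $C_2$. ∎

The density of a transcript is a product of three factors. The factor for the coins and tapes is the same in both executions. The factor for the outcomes of Test is a sparse vector probability for the sequence of values $\tilde\Gamma$ determined by the transcript. Since $|\tilde\Gamma-\tilde\Gamma'|\le4$, Lemma 2.3 bounds its log-ratio by $1/2$.

The remaining factor is a product of Gaussian densities, with log-ratio
$$
\frac\Sigma2+G,\qquad\text{where } G=\sum_t\frac{\Delta_t\xi_t}{\sigma^2}.
$$
Each $\Delta_t$ is determined independently of the fresh noise $\xi_t$. Hence $\exp(4\ell G-8\ell^2\Sigma)$ has unconditional expectation $1$. Except with probability $e^{-\ell}$, it follows that $G\le1/4+2\ell\Sigma$. By Claim 4.9 and a union bound, the Gaussian log-ratio is at most $1/2$ with high probability.

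The total log-ratio is then at most $1$. Either execution could have been taken as the first, so the lemma follows. ∎

*Proof of Theorem 4.4.* Let $P_\perp$ be the distribution of the view when the challenge example is not retained. Let $P_b$ be its distribution when the secret bit is $b$ and the example is retained.

Fix the other initial retention coins. The first tables in these two experiments then differ in one slot. By Lemma 4.7 and post-processing, $P_b$ and $P_\perp$ are $(1,\delta)$-indistinguishable. The actual view has distribution $(1-\gamma)P_\perp+\gamma P_b$, so Lemma 2.4 applies. ∎

### 4.3 Query Privacy

**Theorem 4.10.** Algorithm 1 is $(\varepsilon,\delta)$-private against query challenges.

*Proof.* A query that is not retained affects only its own answer, which the adversary does not see. Let $P_\perp$ be the distribution of the view in this case. It does not depend on the secret bit $b$. Let $P_b$ be the distribution when the challenge query is retained. By Lemma 2.4, it suffices to show that $P_b$ and $P_\perp$ are $(2,\delta)$-indistinguishable.

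First consider views in which the challenge occurs in phase $j$. The earlier phases are identically distributed in the two experiments. The transcript of phase $j$ is covered by case 2 of Lemma 4.7.

Given that transcript, and any value of the hidden answer, the tables for phase $j+1$ differ in one slot. That phase is covered by case 1, and the later phases are post-processing. By composition, every event $E_j$ consisting of such views satisfies
$$
P_b(E_j)\le e^2P_\perp(E_j)+O(\beta\delta/N_j^7),
$$
and likewise with the two distributions exchanged.

Now partition an arbitrary event according to the phase of the challenge. Views with no challenge have the same probability in both experiments. The additive terms sum to at most $\delta$, which proves the theorem. ∎

### 4.4 Running Time

A *weighted ERM oracle* takes points $x_i$ and real weights $w_i$. It returns the values on these points of a concept $h\in\mathcal C$ maximizing $\sum_iw_ih(x_i)$. We count arithmetic operations, draws from standard distributions, and oracle calls.

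**Theorem 4.11.** Given such an oracle, Algorithm 1 processes the $t$-th query of the stream in time $\mathrm{poly}(n,t,\log(1/\beta\delta))$.

*Proof.* The current table has $N\le n+t$ slots, and a round makes at most $k^2\ell$ updates. It suffices to compute each estimate in time $\mathrm{poly}(N,\ell)$, with failure probability $e^{-2\ell}$.

The objective $\Phi$ is a convex quadratic on a polytope in $[-1,1]^{N+1}$, and the oracle optimizes linear functions over this polytope. After $r$ steps, the Frank–Wolfe algorithm has objective gap $O(N/r)$ [Jag13]. By strong convexity, it computes $\psi$ to within $O(\sqrt{N/r})$.

Averaging over sampled splits gives $f_U(x)$ to any inverse polynomial accuracy, by Hoeffding's inequality. Averaging over sampled sets $U$ does the same for $g_u(x)$, for $J_i(u;X)$, and for the partial derivatives of $J_i$. Each of these is the expectation of a variable bounded by $8N$ in absolute value.

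Since $\Lambda+J_i\ge1$, we obtain the value and gradient of each function $\ln(1+J_i/\Lambda)$ to inverse polynomial accuracy. Estimate the values to within $1/8$ and the gradient coordinates to within $1/(8k)$. The largest estimated value serves as $\tilde F$. The corresponding negated gradient, clipped to $[0,1]^N$, serves as $\nu$. The choice of index and the gradient error each cost at most $1/4$ in the required inequality.

Finally, $F(0)\le\ell$, so the minimum defining $\Gamma$ is attained in $[0,k\ell]^N$. The objective is convex, its Lipschitz constant is polynomial, and we can approximate its values and subgradients to any inverse polynomial accuracy. Projected subgradient descent therefore finds $\tilde\Gamma$ in polynomial time. ∎

## 5 Conclusions

For a fixed privacy parameter $\varepsilon$, predicting privately forever takes no more labeled examples than ordinary PAC learning, up to logarithmic factors. The privacy argument applies to any bounded learner, and may be useful in other settings where records have small influence on typical queries but not on all queries.

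Three questions remain. We do not know whether the factor $1/\varepsilon^2$, which we share with [NNSY23], can be reduced to $1/\varepsilon$. Our oracle solves an agnostic problem, which is hard for some efficiently learnable classes, such as halfspaces. Would an oracle that only finds a consistent concept suffice? Lastly, adversarial queries cannot break the privacy of our predictor, but they can make it stop. Can the robustness guarantee of [Ste24] be achieved for every class with nearly linear sample complexity?

## A Proof of Lemma 3.3

We first examine the sizes of $L$ and $V$. Write $a=|L|$, $s=|V|+1$, and $\bar a=q'n'/2\in[m/8,m]$. Recall that $\kappa^2m/\ell$ exceeds a large constant. By Chernoff bounds, except with probability $O(e^{-\ell})$,
$$
a\in(1\pm\kappa/4)\,\bar a\qquad\text{and}\qquad s\in(1\pm\kappa/4)\,\theta\bar a.
$$
Since $\theta\in[1-2\kappa,1-\kappa]$ and $\kappa\le1/10$, these bounds imply that $(a,s)$ is typical and $a\le n'/2$. All other sizes contribute $O(e^{-\ell})$ to the expectation of $\phi$.

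Fix $a\le n'/2$. Let $w_s=\Pr[\,|V|=s-1\mid |L|=a\,]$ if $(a,s)$ is typical, and let $w_s=0$ otherwise. The variable $\theta$ is independent of $|L|$. Given both, $|V|$ is binomial with $M=n'-a$ trials and success probability $\theta p$, where $p=(q'/2)/(1-q'/2)$. Using $\int_0^1\binom Mr\,t^r(1-t)^{M-r}\,dt=1/(M+1)$, we get
$$
w_s\le\frac1{\kappa p(M+1)}\le\frac{16}{\kappa m}. \tag{4}
$$

We can generate $(L,V)$ by drawing the sizes and an independent uniform ordering of the records. The first $a$ records form $L$. Call the points of the remaining records $v_1,v_2,\dots$, and append one fresh draw from $\mathcal D$. Then $V=\{v_1,\dots,v_{s-1}\}$.

Fix $a$ and the ordering, and condition on $L$. The points $v_r$ are independent draws from $\mathcal D$. With $W_s=\{v_1,\dots,v_s\}$, define
$$
Y_s=w_s\,\phi(L,W_{s-1};v_s),\qquad
R_s=\mathbb E_x\,\phi(L,W_{s-1};x),\qquad
A_s=\frac1s\sum_{v\in W_s}\phi(L,W_s-v;v).
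$$

Following [ACSZ23], we read the sequence $Y_s$ in both directions. In increasing order of $s$, its conditional means are $w_sR_s$. For decreasing order, condition on the unordered multiset $W_s$ and on $v_{s+1},v_{s+2},\dots$. This determines every $Y_r$ with $r>s$, and leaves $v_s$ uniform in $W_s$. So in decreasing order the conditional means are $w_sA_s$.

By (4), $Y_s\le64/(\kappa m)$. Two applications of Lemma 2.6 show that, except with probability $2e^{-\ell}$,
$$
\sum_sw_sR_s\le(1+\lambda)^2\sum_sw_sA_s+O\!\left(\frac\ell{\lambda\kappa m}\right).
$$
Now remove the conditioning on $L$. By hypothesis and a union bound, $A_s\le B$ whenever $w_s>0$, except with probability $O(Ne^{-\ell})$. Since $\sum_sw_s\le1$, we conclude that for each fixed $a$ and ordering,
$$
\sum_sw_sR_s\le(1+\lambda)^2B+O\!\left(\frac\ell{\lambda\kappa m}\right), \tag{5}
$$
except with probability $O(Ne^{-\ell})$ over the records.

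By Markov's inequality, except with probability $O(N^2e^{-\ell})$ over the records, the choices of $a$ and ordering that violate (5) have probability at most $1/N$. These choices contribute at most $4/N\le4/m$ to the expectation. Averaging (5) over the remaining choices proves the lemma. ∎
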